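\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem,microtype,cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal B_2^1}
\newcommand{\V}{\mathsf V}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title[The Zimin word criterion for ai-semirings]
{A short proof of the Zimin word criterion for inherently nonfinitely
based additively idempotent semirings}
\author{Claude}
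\date{Autonomous unpublished manuscript}

\begin{abstract}
Ren, Yue, and Zhou proved that an additively idempotent semiring
generating a locally finite variety is inherently nonfinitely based
whenever all Zimin words are minimal for it.  Their argument rests on a
combinatorial theorem of Sapir.  We give a self-contained proof that
replaces both Sapir's theorem and the reduction to it by two short
inductions.  The infinite semiring that inherits the $n$-variable
identities now needs at most $(n+2)^2$ generators instead of
$(6n+8)^2$, and a small change lowers this to $O(n\log n)$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:introduction}

By an \emph{ai-semiring} (additively idempotent semiring) we mean a set
with two associative operations $+$ and $\cdot$, where $+$ is
commutative and idempotent and $\cdot$ distributes over $+$ from the
left and from the right.  The signature has no constants.

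A variety is \emph{locally finite} when its finitely generated members
are all finite.  The variety $\V(S)$ generated by a finite algebra $S$
always has this property
\cite[Theorem~II.10.16]{BurrisSankappanavar1981}.  An algebra $S$ is
\emph{inherently nonfinitely based} if $\V(S)$ is locally finite but no
locally finite variety containing $S$ has a finite identity basis.  For
finite semigroups, Sapir~\cite{Sapir1987} characterized this property
in terms of the \emph{Zimin words}
\[
  Z_1=x_1,\qquad Z_{k+1}=Z_kx_{k+1}Z_k\quad(k\geq1).
\]
Dolinka~\cite{Dolinka2009} carried the method over to semirings; see
also Dolinka, Gusev, and Volkov~\cite{DGV}.

Let $S$ be an ai-semiring.  We abbreviate the identity
$\bu+\bv\approx\bv$ to $\bu\preceq\bv$, and call a word $\bv$
\emph{minimal for $S$} if the only word $\bu$ with
$S\models\bu\preceq\bv$ is $\bv$ itself.  Dolinka's criterion asks the
Zimin words to be maximal as well as minimal.  Ren, Yue, and
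Zhou~\cite{RYZ} showed that minimality alone is enough.  Their result
applies, for instance, to the six-element Brandt ai-semiring $\B$,
which they also treat separately in~\cite{RYZBrandt}.

Write $\Id_{\leq n}(S)$ for the set of those identities of $S$ in which
at most $n$ variables appear.  The purpose of this note is to give a
short proof of the following statement.  With $(6n+8)^2$ in place of
$(n+2)^2$, it is \cite[Theorem~1.1]{RYZ}.

\begin{theorem}\label{thm:main}
For every $n\geq1$ there is an infinite ai-semiring $T_n$ with at most
$(n+2)^2$ generators such that
\[
  T_n\models\Id_{\leq n}(S)
\]
for each ai-semiring $S$ for which all Zimin words are minimal.
Consequently, such an $S$ is inherently nonfinitely based if $\V(S)$ is
locally finite, and in particular if $S$ is finite.
\end{theorem}

The proofs in~\cite{RYZ,RYZBrandt} quote a theorem of Sapir on
semigroup identities that fail in a certain factor semigroup, in the
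form given in \cite[Proposition~2.5]{ADV2012}.  To apply it to
semirings they need three further steps: a recurrence property of the
underlying language, an analysis of derivations from an auxiliary
semigroup identity, and a prefix-code reduction for sums.  We use
neither Sapir's theorem nor these steps.  We first show that a word
built by repeatedly inserting a new letter next to prescribed old
letters is minimal (Lemma~\ref{lem:tame}).  We then show that, given
any $n$ factors, each of Sapir's words can be relabelled into a word of
this kind so that all occurrences of each given factor are relabelled
alike (Lemma~\ref{lem:lift}).  The relabelling acts on positions, so it
handles all summands of an identity at once.

Several ingredients are borrowed.  The morphism $\gamma$ below is
Sapir's (see~\cite{Sapir1987,ADV2012}), with shorter blocks.  The use
of its flat factor semiring follows~\cite{RYZ}, and our last step
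adapts the argument of \cite[Proposition~2.1]{RYZ}.  Our insertions
reverse a special case of the deletions of free letters due to Bean,
Ehrenfeucht, and McNulty~\cite{BEM1979} and Zimin~\cite{Zimin1982}.
Interleaving a new letter into a Zimin word, and decoding blocks at a
position chosen by the pigeonhole principle, are familiar from work on
avoidable patterns; see~\cite{BMT1989,Sapir2014} and
\cite[Chapter~3]{Lothaire2002}.  What we add is the relabelling lemma,
together with the observation that for our insertions the substitution
into a Zimin word can be chosen invertible in the free group.

The note has two sections.  The rest of this one fixes notation and
records two routine facts.  Section~\ref{sec:proof} contains the two
inductions, the proof of Theorem~\ref{thm:main}, and two remarks.

\paragraph{Words and flat factor semirings.}

All letters come from a countably infinite alphabet $X$.  Words are
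nonempty unless we say otherwise, factors are contiguous, and
$\con(\bu)$ is the set of letters in $\bu$.  A \emph{substitution} is
an endomorphism of the free semigroup $X^+$.  Maps are composed from
right to left.  Renaming letters does not affect minimality, so we also
call $Z_k(y_1,\ldots,y_k)$ a Zimin word for any distinct letters
$y_1,\ldots,y_k$.

Let $L$ be a set of words closed under taking factors.  The \emph{flat
factor semiring} $F(L)$ has carrier $L\cup\{0\}$.  The product of two
words is their concatenation if this lies in $L$, and all other
products are $0$.  Addition is given by $p+p=p$ and by $p+q=0$ for
$p\neq q$.  The next lemma is standard; see
\cite[Section~2]{JacksonRenZhao2022}.

\begin{lemma}\label{lem:flat}
The algebra $F(L)$ is an ai-semiring.  Under an assignment into $F(L)$,
a sum of words $\bu_1+\cdots+\bu_k$ takes the value $\bw\in L$ exactly
when none of its variables is sent to $0$ and every $\bu_i$ becomes
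$\bw$ on replacing the variables by their values.
\end{lemma}

\begin{proof}
As $L$ is closed under factors, a product of words of $L$, however
bracketed, is their concatenation when that lies in $L$ and is $0$
otherwise.  Addition is the join in the order that places $0$ above the
antichain $L$.  These two facts give everything except distributivity.
If $p\neq q$, then $sp$ and $sq$ cannot be the same word, so
$sp+sq=0=s(p+q)$.  The case $p=q$ is trivial, and the other
distributive law is symmetric.
\end{proof}

\begin{lemma}\label{lem:injective}
Let $\psi$ be an injective substitution.  If $\psi(\bu)$ is a factor of
a word that is minimal for $S$, then $\bu$ is minimal for $S$.
\end{lemma}

\begin{proof}
Let $\bp\psi(\bu)\bq$ be minimal, with $\bp,\bq$ possibly empty, and
let $S\models\bv\preceq\bu$.  Substituting and multiplying gives
$S\models\bp\psi(\bv)\bq\preceq\bp\psi(\bu)\bq$.  These two words
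therefore coincide, so $\psi(\bv)=\psi(\bu)$ and $\bv=\bu$.
\end{proof}

\section{Proof of the criterion}\label{sec:proof}

\paragraph{Tame words.}

Let $\bt$ be a word, $D$ a nonempty subset of $\con(\bt)$, and $b$ a
letter that does not occur in $\bt$.  A \emph{right insertion} writes
$b$ immediately after every occurrence of every letter of $D$.  A
\emph{left insertion} writes it immediately before these occurrences
instead.  We call a word \emph{tame} if it arises from a single letter
by finitely many insertions.  For example, each word in the chain
\[
  x\ \to\ xy\ \to\ xzyz\ \to\ bxzbyz
\]
is tame.

\begin{lemma}\label{lem:tame}
If all Zimin words are minimal for $S$, then so are all factors of tame
words.
\end{lemma}

\begin{proof}
We claim that for each tame word $\bt$, with $C=\con(\bt)$, there is an
automorphism $\psi$ of the free group on $C$ such that
$\psi(C)\subseteq C^+$ and $\psi(\bt)$ is a factor of a Zimin word over
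$C$.  The lemma follows from this claim and Lemma~\ref{lem:injective},
since $\psi$, extended by fixing the letters outside $C$, is an
injective substitution.

For a single letter, take the identity map.  Suppose that $\psi$ works
for $\bt$, with Zimin word $Z=Z_k(y_1,\ldots,y_k)$, and consider an
insertion of $b$.  By symmetry we may assume that it is a right
insertion.  Extend $\psi$ by $\psi(b)=b$, and define two more
automorphisms of the free group on $C\cup\{b\}$ by
\[
  \tau(a)=ab\quad(a\in D),\qquad\qquad \iota(a)=ab\quad(a\in C),
\]
each fixing the remaining generators.  The new tame word is
$\tau(\bt)$.  The automorphism
\[
  \psi'=\iota\psi\tau^{-1}
\]
fixes $b$, sends $a\in C\setminus D$ to $\iota\psi(a)$, and sends
$a\in D$ to $\iota\psi(a)\,b^{-1}$.  For $a\in C$, the word
$\iota\psi(a)$ has length at least two and ends with $b$.  Thus $\psi'$
maps every generator into $(C\cup\{b\})^+$.  Finally,
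$\psi'(\tau(\bt))=\iota\psi(\bt)$ is a factor of
\[
  b\,\iota(Z)=Z_{k+1}(b,y_1,\ldots,y_k),
\]
where the equality is immediate by induction on $k$.
\end{proof}

\paragraph{Relabelling Sapir's words.}

Fix $n\geq1$, and let
\[
  r=n+2,\qquad A=\{a_{ij}:1\leq i,j\leq r\}.
\]
We say that $a_{ij}$ lies in \emph{column} $j$.  Let
$\gamma:A^+\to A^+$ be the morphism
\[
  \gamma(a_{ij})=a_{i1}a_{j2}a_{i3}a_{j4}\cdots\qquad(r\text{ letters}),
\]
in which the first index alternates between $i$ and $j$.  The words
$\gamma(a)$, $a\in A$, are called \emph{blocks}.  They have two evident
properties:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} the $p$th letter of a block lies in column $p$;
\item\label{B2} any two adjacent letters of $\gamma(a)$ determine $a$.
\end{enumerate}

Given a word $\bt$ and a map $\pi:\con(\bt)\to A$, applied to words
letter by letter, a \emph{lift} of $\bu\in A^+$ is a factor $\bv$ of
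$\bt$ with $\pi(\bv)=\bu$.  Lifts are compared as words, regardless of
where they occur in $\bt$.

\begin{lemma}\label{lem:lift}
Let $m\geq0$, and let $U\subseteq A^+$ have at most $n$ elements.  Then
there are a tame word $\bt$ and a map $\pi:\con(\bt)\to A$ such that
$\pi(\bt)=\gamma^m(a_{11})$ and each word in $U$ has at most one lift.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $U$ simultaneously.  For $m=0$, let
$\bt$ be a single letter.  Let $m\geq1$.  We may assume that the words
in $U$ are factors of $\gamma^m(a_{11})$, since other words have no
lifts.

As $|U|<r-1$, there is $c\in\{1,\ldots,r-1\}$ such that no word of $U$
ends with a letter of column $c$.  So every letter of column $c$ in a
word $\bu\in U$ is followed in $\bu$ by another letter.  By \ref{B1},
these two are the $c$th and $(c+1)$st letters of a block $\gamma(a)$,
and by \ref{B2} they determine $a$.  Listing these letters $a$ from
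left to right gives a possibly empty word $\bu'$ that depends only on
$\bu$.

Apply the induction hypothesis to $m-1$ and the nonempty words $\bu'$,
obtaining $\bt_0$ and $\pi_0$.  After renaming, $Y=\con(\bt_0)$ is
disjoint from $A$.  For $y\in Y$, write
$\gamma(\pi_0(y))=b_1\cdots b_r$ and put
\[
  \delta(y)=b_1\cdots b_{c-1}\,y\,b_{c+1}\cdots b_r,
  \qquad \pi(y)=b_c.
\]
Let $\pi$ fix the letters of $A$, and let $\bt=\delta(\bt_0)$.  Then
$\pi(\bt)=\gamma(\pi_0(\bt_0))=\gamma^m(a_{11})$.

\emph{The word $\bt$ is tame.}  Start from $\bt_0$ and go through the
columns in the order $r,r-1,\ldots,c+1$.  For each letter $b$ of the
current column that occurs in $\bt$, make the right insertion of $b$
with
\[
  D=\{y\in Y: b\text{ occurs in }\delta(y)\}.
\]
Then treat the columns $1,2,\ldots,c-1$, in this order, in the same way
with left insertions.  Each letter is inserted only once, so it is new
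when inserted.  By \ref{B1}, every occurrence of $y\in Y$ receives
exactly one letter from each of these columns, and it grows into
$\delta(y)$.

\emph{Lifts are unique.}  Let $\bv$ be a lift of $\bu\in U$.  The
letters of $Y$ in $\bv$ stand exactly where $\bu$ has letters of column
$c$, and elsewhere $\bv$ agrees with $\bu$.  These letters of $Y$ spell
a possibly empty factor $\bv_0$ of $\bt_0$.  At the position of such a
letter $y$ and at the next position, $\bu$ has the $c$th and $(c+1)$st
letters of $\gamma(\pi_0(y))$.  Hence $\pi_0(\bv_0)=\bu'$.  So $\bv_0$
is empty if $\bu'$ is empty, and is the unique lift of $\bu'$ in
$\bt_0$ otherwise.  In both cases $\bu$ determines $\bv_0$, and
therefore $\bv$.
\end{proof}

\paragraph{Transfer of identities.}

Let $L$ consist of all factors of the words $\gamma^m(a_{11})$,
$m\geq0$, and put $T_n=F(L)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
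The ai-semiring $T_n$ is defined without reference to $S$.  It is
infinite because $\gamma^m(a_{11})$ has length $r^m$.  Every word of
$L$ is the product of its letters, and $0=a_{11}+a_{12}$, so $T_n$ is
generated by at most $|A|=(n+2)^2$ elements.

Suppose that all Zimin words are minimal for $S$.  By distributivity,
we may write an identity in $\Id_{\leq n}(S)$ as
\begin{equation}\label{eq:identity}
  \bu_1+\cdots+\bu_k\approx\bv_1+\cdots+\bv_\ell
\end{equation}
with words $\bu_i,\bv_j$.  Let $\varphi$ be an assignment into $T_n$.
By symmetry, it suffices to show that if the left side takes a value
$\bw\in L$, then so does the right side.

Let $V$ be the set of variables on the left side.  By
Lemma~\ref{lem:flat}, $\varphi$ maps $V$ into $L$ and turns every
$\bu_i$ into $\bw$.  Choose $m$ such that $\bw$ is a factor of
$\gamma^m(a_{11})$, take $\bt$ and $\pi$ from Lemma~\ref{lem:lift} for
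$U=\varphi(V)$, and fix a lift $\bs$ of $\bw$.  Each $\bu_i$ cuts $\bw$
into words $\varphi(x)$, and so cuts $\bs$ into lifts of these words.
Thus for every $x\in V$ the word $\varphi(x)$ has exactly one lift
$\theta(x)$, and
\[
  \theta(\bu_1)=\cdots=\theta(\bu_k)=\bs.
\]
Extend $\theta$ to a substitution by sending every variable outside $V$
to a letter that does not occur in $\bs$.  Applying $\theta$ to
\eqref{eq:identity} gives
\[
  S\models\bs\approx\theta(\bv_1)+\cdots+\theta(\bv_\ell),
\]
so $S\models\theta(\bv_j)\preceq\bs$ for all $j$.  Since $\bs$ is a
factor of the tame word $\bt$, Lemma~\ref{lem:tame} yields
$\theta(\bv_j)=\bs$.  In particular, $\con(\bv_j)\subseteq V$.  As
$\pi\theta(x)=\varphi(x)$ for $x\in V$, the assignment $\varphi$ turns
every $\bv_j$ into $\pi(\bs)=\bw$.  By Lemma~\ref{lem:flat}, the right
side of \eqref{eq:identity} takes the value $\bw$.  This proves
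$T_n\models\Id_{\leq n}(S)$.

Finally, let $\mathcal U$ be any finitely based variety containing $S$.
A finite basis of $\mathcal U$ lies in $\Id_{\leq n}(S)$ for some $n$.
Then $\mathcal U$ contains the infinite finitely generated algebra
$T_n$ and is not locally finite.  Hence $S$ is inherently nonfinitely
based if $\V(S)$ is locally finite, as it is when $S$ is finite.
\end{proof}

\begin{remark}
A word $\bv$ is an \emph{isoterm} for a semigroup if the semigroup
satisfies $\bu\approx\bv$ only for $\bu=\bv$.  The proofs above remain
valid for semigroups if one reads $\approx$ for $\preceq$ and
``isoterm'' for ``minimal'', and takes $k=\ell=1$ in
\eqref{eq:identity}.  They therefore also reprove Sapir's
theorem~\cite{Sapir1987} that a finite semigroup for which all Zimin
words are isoterms is inherently nonfinitely based.
\end{remark}

\begin{remark}
The number of generators can be lowered to $O(n\log n)$.  Put
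$e=2\lceil\log_2(n+1)\rceil+1$ and $r=(n+1)e+1$, so that $r\leq2^e$.
Let $A$ have $r$ columns of two letters each, marked $0$ and $1$, and
give the $2r$ letters distinct binary codes of length $e+1$.  Let
$\gamma(a)$ be the word of length $r$ that satisfies \ref{B1} and whose
marks repeat the code of $a$ periodically.  Then any $e+1$ consecutive
letters of $\gamma(a)$ determine $a$.  Split the first $r-1$ columns
into $n+1$ intervals of length $e$.  In the proof of
Lemma~\ref{lem:lift}, choose $c$ as the first column of an interval in
which no word of $U$ ends.  Each letter of column $c$ in a word of $U$
is then followed in that word by $e$ more letters of its block.  The
argument goes through with these $e+1$ letters in place of two, and
with any letter of $A$ in place of $a_{11}$.  For the related task of
avoiding all avoidable patterns in $n$ variables, $2n+4$ letters
suffice~\cite{Melnichuk2018}.  We do not know whether a linear bound
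holds in Theorem~\ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADV2012}
K.~Auinger, I.~Dolinka, and M.~V. Volkov,
\emph{Matrix identities involving multiplication and transposition},
J. Eur. Math. Soc. \textbf{14} (2012), 937--969.

\bibitem{BMT1989}
K.~A. Baker, G.~F. McNulty, and W.~Taylor,
\emph{Growth problems for avoidable words},
Theoret. Comput. Sci. \textbf{69} (1989), 319--345.

\bibitem{BEM1979}
D.~R. Bean, A.~Ehrenfeucht, and G.~F. McNulty,
\emph{Avoidable patterns in strings of symbols},
Pacific J. Math. \textbf{85} (1979), 261--294.

\bibitem{BurrisSankappanavar1981}
S.~Burris and H.~P. Sankappanavar,
\emph{A Course in Universal Algebra}, Springer, New York, 1981.

\bibitem{Dolinka2009}
I.~Dolinka,
\emph{A class of inherently nonfinitely based semirings},
Algebra Universalis \textbf{60} (2009), 19--35.

\bibitem{DGV}
I.~Dolinka, S.~V. Gusev, and M.~V. Volkov,
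\emph{The finite basis problem for the endomorphism semirings of finite
semilattices}, arXiv:2312.01770.

\bibitem{JacksonRenZhao2022}
M.~Jackson, M.~Ren, and X.~Zhao,
\emph{Nonfinitely based ai-semirings with finitely based semigroup
reducts}, J. Algebra \textbf{611} (2022), 211--245.

\bibitem{Lothaire2002}
M.~Lothaire,
\emph{Algebraic Combinatorics on Words},
Cambridge University Press, Cambridge, 2002.

\bibitem{Melnichuk2018}
I.~Melnichuk, \emph{Avoidable words}, arXiv:1801.07458.

\bibitem{RYZ}
M.~Ren, M.~Yue, and Y.~Zhou,
\emph{Inherently nonfinitely based additively idempotent semirings},
arXiv:2609.27641.

\bibitem{RYZBrandt}
M.~Ren, M.~Yue, and Y.~Zhou,
\emph{The six-element additively idempotent semiring $B_2^1$ is
inherently nonfinitely based}, arXiv:2610.12491.

\bibitem{Sapir1987}
M.~V. Sapir,
\emph{Problems of Burnside type and the finite basis property in
varieties of semigroups},
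Math. USSR-Izv. \textbf{30} (1988), 295--314.

\bibitem{Sapir2014}
M.~V. Sapir,
\emph{Combinatorial Algebra: Syntax and Semantics},
Springer, Cham, 2014.

\bibitem{Zimin1982}
A.~I. Zimin,
\emph{Blocking sets of terms},
Math. USSR-Sb. \textbf{47} (1984), 353--364.

\end{thebibliography}

\end{document}
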